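\documentclass[a4paper]{article}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Green}{\mathcal{G}}
\newcommand{\Ls}{\mathrm{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Boundary behaviour of fractional Green potentials:\\ a short proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abatangelo, G\'omez-Castro and V\'azquez on the boundary behaviour of solutions to nonlocal elliptic equations whose right-hand side is a power of the distance to the boundary. Once the boundary is flattened, the Green kernel is comparable to a homogeneous one. A single integration in polar coordinates then yields upper and lower bounds for all admissible exponents, the logarithmic case included. The argument is self-contained and only needs a Lipschitz boundary.
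\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Ls$ be an elliptic operator of fractional order in a bounded domain $\Omega\subset\R^n$, and consider the equation
\begin{equation}\label{eq:problem}
\Ls u=f\qquad\text{in }\Omega
\end{equation}
with zero boundary or exterior values. If $f$ is singular enough near $\partial\Omega$, the solution given by the Green operator may diverge at the boundary in spite of these conditions. The natural way to measure this effect is to take $f=\delta^\beta$, where $\delta(x)=\dist(x,\partial\Omega)$, and to ask for the exact size of $u$.
\medskip

This was done by Abatangelo \cite{Aba} for the restricted fractional Laplacian and by Dhifli, M\^aagli and Zribi \cite{DMZ} for the spectral one. Alsaedi, M\^aagli and Zeddini \cite{AMZ} treated a class of kernels, allowing slowly varying factors in the data. The main result of Abatangelo, G\'omez-Castro and V\'azquez \cite[Theorem~3.4]{AGV} gives the answer for all operators whose Green kernel obeys a two-parameter estimate. Versions for more general operators and data were later obtained in \cite[Proposition~4.1]{BVW}, \cite[Theorem~3.6]{Bio} and \cite[Theorem~4.2]{BW}.
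\medskip

Our purpose is to prove the theorem of \cite{AGV}, in its full range, by a much shorter route.

\subsection{Setting and main result}

\paragraph{Assumptions.}
We keep the notation and the labels of \cite{AGV}. The solution of \eqref{eq:problem} is
\begin{equation}\label{K0}\tag{K0}
\Green(f)(x)=\int_\Omega\G(x,y)f(y)\;dy,
\end{equation}
where, for some $s,\gamma>0$ and all $x\ne y$ in $\Omega$,
\begin{equation}\label{K2}\tag{K2}
\G(x,y)\asymp |x-y|^{2s-n}\left(\frac{\delta(x)\delta(y)}{|x-y|^2}\wedge1\right)^\gamma .
\end{equation}
Here $a\wedge b=\min\{a,b\}$, and $\asymp$ means that the ratio of the two sides lies between two positive constants. All constants below depend only on $n,s,\gamma,\beta,\Omega$ and on those in \eqref{K2}.

The domain $\Omega$ is bounded and Lipschitz. In \cite{AGV} it is at least $C^{1,1}$, and it is also assumed that $\G$ is symmetric, that $s,\gamma\le1$ and that $2s\le n$. We do not need these further conditions.

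\paragraph{Boundary behaviour.}
In Theorem~\ref{thm:main} we show that, whenever $\beta+\gamma>-1$,
\begin{equation}\label{eq:intro}
\Green(\delta^\beta)\asymp\Psi(\delta)\quad\text{in }\Omega,
\qquad\text{where}\quad
\Psi(t):=\begin{dcases}
t^{\beta+2s} & \text{if }\beta<\gamma-2s,\\
t^\gamma\,(1+|\ln t|) & \text{if }\beta=\gamma-2s,\\
t^\gamma & \text{if }\beta>\gamma-2s.
\end{dcases}
\end{equation}

\paragraph{The method.}
We flatten the boundary near $x$ and rescale so that $x$ becomes the point $e_n$ of a half-space. The integrand is then a fixed function, and $x$ survives only in the radius of the region of integration, which is of order $1/\delta(x)$. This function is locally integrable and is comparable to a homogeneous function at infinity. Polar coordinates centred at the boundary point below $e_n$ therefore separate the two difficulties of the problem. The condition $\beta+\gamma>-1$ makes the angular integral finite, and the radial integral produces the three cases of \eqref{eq:intro}.

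\paragraph{Relation to earlier proofs.}
Flattening and rescaling are standard tools, and both appear in \cite[Appendix~B]{AGV}. There the boundary layer is first cut into five regions, and the tangential and normal variables are integrated one after the other. This brings in a second distinction of cases, according to the sign of $\gamma-s+\frac12$. Treating the rescaled integral as a whole removes both the five regions and these cases.

Three other computations are close to ours. Bonforte, Figalli and V\'azquez \cite[Lemma~4.2]{BFV} bound $\|\G(x,\cdot)\|_{L^q}$ from above by a radial integral centred at $x$ and split at $\delta(x)$; no singular weight is present there. Ros-Oton and Serra \cite[Lemma~2.5]{RS} prove an upper bound that controls the part of $\Green(\delta^\beta)(x)$ coming from points away from $x$. They use dyadic annuli, the coarea formula and area bounds for the level sets of $\delta$. We need none of these, and we obtain the lower bound, also in the critical case, from the same computation as the upper one. Finally, the three regimes appear for Green potentials in the half-space in the work of Kim, Song and Vondra\v cek \cite{KSV} on scale-invariant jump processes.

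\subsection{Some examples}

Let $\Omega$ be smooth, $s\in(0,1)$ and $n>2s$. The following operators satisfy \eqref{K0} and \eqref{K2}; see \cite[Section~1.2]{AGV} for definitions and references.
\begin{enumerate}[\it i.]
\item For the restricted fractional Laplacian, $\gamma=s$. The logarithm occurs at $\beta=-s$, and $\Green(\delta^\beta)$ blows up at the boundary for $-1-s<\beta<-2s$.
\item For the spectral fractional Laplacian, $\gamma=1$. The logarithm occurs at $\beta=1-2s$, and there is blow-up for $-2<\beta<-2s$.
\item For the censored fractional Laplacian, $s>\frac12$ and $\gamma=2s-1$. The logarithm occurs at $\beta=-1$, and no admissible $\beta$ produces blow-up.
\end{enumerate}

\section{The Green kernel in flat coordinates}

From now on we fix $\beta>-1-\gamma$ and set
\[
\theta:=\beta+2s-\gamma .
\]
We write points as $y=(y',y_n)\in\R^{n-1}\times\R$, and we let $B_T=B(0,T)$ and $B_T^+=B_T\cap\{y_n>0\}$. Assumption \eqref{K2} reads $\G(x,y)\asymp k\big(|x-y|,\delta(x)\delta(y)\big)$, where
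\begin{equation}\label{eq:k}
k(r,p):=r^{2s-n}\wedge\big(p^\gamma\,r^{2s-n-2\gamma}\big),\qquad r,p>0 .
\end{equation}
The minimum is the first term when $p\ge r^2$ and the second when $p\le r^2$. It is clear from \eqref{eq:k} that
\begin{align}
k(\lambda r,\lambda^2p)&=\lambda^{2s-n}\,k(r,p) &&\text{for all }\lambda>0,\label{eq:scaling}\\
k(r,p)&\asymp k(\tilde r,\tilde p) &&\text{if }r\asymp\tilde r\text{ and }p\asymp\tilde p.\label{eq:stable}
\end{align}

\subsection{The half-space integral}

\begin{lemma}\label{lem:half}
Let $F(v):=k(|v-e_n|,v_n)\,v_n^\beta$ for $v_n>0$, $v\neq e_n$. Then
\[
\int_{B_T^+}F(v)\;dv\asymp\int_1^T r^{\theta-1}\;dr\qquad\text{for all }T\ge2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:k}, we have $F(v)\le C|v-e_n|^{2s-n}$ in $B(e_n,\frac12)$ and $F(v)\le Cv_n^{\beta+\gamma}$ in the rest of $B_2^+$. Since $s>0$ and $\beta+\gamma>-1$, both bounds are integrable. Hence $\int_{B_2^+}F$ is a finite positive constant, and so is $\int_1^2r^{\theta-1}\,dr$.

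If $|v|\ge2$, then $|v-e_n|\asymp|v|$ and $v_n\le|v|^2$. By \eqref{eq:stable} and \eqref{eq:k},
\[
F(v)\asymp |v|^{2s-n-2\gamma}\,v_n^{\beta+\gamma}.
\]
The right-hand side is homogeneous of degree $\theta-n$, so polar coordinates give
\[
\int_{B_T^+\setminus B_2}F(v)\;dv\asymp A\int_2^Tr^{\theta-1}\;dr,
\qquad
A:=\int_{\{|\omega|=1,\ \omega_n>0\}}\omega_n^{\beta+\gamma}\;d\omega .
\]
The constant $A=(n+\beta+\gamma)\int_{B_1^+}v_n^{\beta+\gamma}\,dv$ is finite and positive. Adding the two contributions proves the claim.
\end{proof}

\subsection{Flattening the boundary}

That $\Omega$ is Lipschitz means that there are $R>0$ and $M\ge1$ with the following property. For each $z\in\partial\Omega$ there are orthonormal coordinates with origin $z$, and an $(M-1)$-Lipschitz function $\varphi:\R^{n-1}\to\R$ with $\varphi(0)=0$, such that
\begin{equation}\label{eq:graph}
\Omega\cap B(z,R)=\{y_n>\varphi(y')\}\cap B(z,R).
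\end{equation}
When $n=1$ the variable $y'$ is absent and $\varphi=0$. We fix
\[
\rho:=\frac{R}{4M},\qquad \ee:=\frac{\rho}{2M}.
\]
The next lemma records the usual change of variables.

\begin{lemma}\label{lem:flat}
Let $x\in\Omega$ with $\delta(x)<\ee$. There is a volume-preserving bijection $\Phi$ of $\R^n$ such that $\Phi$ and $\Phi^{-1}$ are $M$-Lipschitz and, with $U:=\Phi^{-1}(B_\rho)$,
\begin{enumerate}[\rm a)]
\item $\Phi(\Omega\cap U)=B_\rho^+$, and $\delta\le\Phi_n\le M\delta$ in $\Omega\cap U$;
\item $\Phi(x)=he_n$ with $0<h<\rho/2$, and $B(x,\ee)\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z\in\partial\Omega$ with $|x-z|=\delta(x)$ and, in the coordinates of \eqref{eq:graph}, put
\[
\Phi(y):=\big(y'-x',\ y_n-\varphi(y')\big).
\]
This map and its inverse are $M$-Lipschitz, and they preserve volume by Fubini's theorem. Since $|\Phi(z)|=|x'|<\rho$, we have $U\subset B(z,2M\rho)=B(z,R/2)$. Thus \eqref{eq:graph} gives $\Phi(\Omega\cap U)=B_\rho^+$.

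Let $\Gamma$ be the graph of $\varphi$ and let $y\in\Omega\cap B(z,R/2)$. The sets $\Gamma$ and $\partial\Omega$ agree in $B(z,R)$, and $y$ is closer to their common point $z$ than to the complement of this ball. Hence $\delta(y)=\dist(y,\Gamma)$. This distance is at most the vertical distance $\Phi_n(y)$. It is at least $\Phi_n(y)/M$, because $\Phi_n$ is $M$-Lipschitz and vanishes on $\Gamma$. This proves a).

For $y=x$ we get $0<h:=\Phi_n(x)\le M\delta(x)<\rho/2$. Finally, $|\Phi|\le h+M\ee<\rho$ in $B(x,\ee)$, which proves b).
\end{proof}

\section{Boundary behaviour for power-like data}

\begin{theorem}[{\cite[Theorem~3.4]{AGV}}]\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded Lipschitz domain. Assume \eqref{K0} and \eqref{K2} with $s,\gamma>0$, and let $\beta+\gamma>-1$. Then $\delta^\beta\in L^1(\Omega,\delta^\gamma)$, that is, $\delta^{\beta+\gamma}\in L^1(\Omega)$, and
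\[
\Green(\delta^\beta)\asymp
\begin{dcases}
\delta^{\beta+2s} & \text{if }\beta<\gamma-2s,\\
\delta^\gamma\,(1+|\ln\delta|) & \text{if }\beta=\gamma-2s,\\
\delta^\gamma & \text{if }\beta>\gamma-2s,
\end{dcases}
\qquad\text{in }\Omega.
\]
\end{theorem}

\begin{proof}
For each set $U$ of Lemma~\ref{lem:flat} we have
$\int_{\Omega\cap U}\delta^{\beta+\gamma}\asymp\int_{B_\rho^+}w_n^{\beta+\gamma}\,dw<\infty$.
By b) and compactness, finitely many of these open sets cover $\partial\Omega$, and $\delta\asymp1$ in the rest of $\Omega$. Hence $\delta^{\beta+\gamma}\in L^1(\Omega)$.

Let $\Psi$ be as in \eqref{eq:intro}. The second term in \eqref{eq:k} now gives, for every $x\in\Omega$,
\begin{equation}\label{eq:tail}
0\le\int_{\Omega\setminus B(x,\ee/2)}\G(x,y)\,\delta(y)^\beta\;dy
\le C\delta(x)^\gamma\int_\Omega\delta^{\beta+\gamma}\le C\,\Psi(\delta(x)).
\end{equation}
It is therefore enough to find a set, containing $\Omega\cap B(x,\ee/2)$, over which the integral is comparable to $\Psi(\delta(x))$.

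If $\delta(x)\ge\ee$, the ball $B(x,\ee/2)$ itself will do. In it $\delta(y)\asymp1$ and $\G(x,y)\asymp|x-y|^{2s-n}$, so the integral is comparable to $1$, as is $\Psi(\delta(x))$.

If $\delta(x)<\ee$, take $\Phi$, $U$ and $h$ from Lemma~\ref{lem:flat}, and substitute $\Phi(y)=hv$. For $y\in\Omega\cap U$,
\[
|x-y|\asymp h\,|v-e_n|,\qquad \delta(x)\asymp h,\qquad \delta(y)\asymp hv_n,\qquad dy=h^n\,dv .
\]
By \eqref{eq:stable}, \eqref{eq:scaling} and Lemma~\ref{lem:half} with $T=\rho/h>2$,
\begin{equation}\label{eq:core}
\int_{\Omega\cap U}\G(x,y)\,\delta(y)^\beta\;dy
\asymp h^{\beta+2s}\int_{B^+_{\rho/h}}F(v)\;dv
\asymp h^{\beta+2s}\int_1^{\rho/h}r^{\theta-1}\;dr
= h^\gamma\int_h^\rho t^{\theta-1}\;dt .
\end{equation}
Since $h<\rho/2$, the last integral is comparable to $h^\theta$ if $\theta<0$, to $1+|\ln h|$ if $\theta=0$, and to $1$ if $\theta>0$. In all cases \eqref{eq:core} is comparable to $\Psi(h)\asymp\Psi(\delta(x))$, and the theorem follows.
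\end{proof}

\begin{remark}
In \cite{AGV} the result is displayed as a table whose columns correspond to the sign of $\gamma-s+\frac12$. The identity
\[
\theta=(\beta+\gamma+1)+(2s-2\gamma-1)
\]
shows that admissible exponents with $\theta\le0$ exist exactly when $\gamma>s-\frac12$. So this threshold only decides which of the three cases can occur, and Theorem~\ref{thm:main} contains every entry of that table.
\end{remark}

\section{Comments}

\begin{enumerate}
\item The condition $\beta+\gamma>-1$ is necessary, as already shown in \cite{AGV}. Indeed, for fixed $x$, \eqref{K2} gives $\G(x,y)\ge c_x\,\delta(y)^\gamma$. If $\beta+\gamma\le-1$, then $\delta^{\beta+\gamma}$ is not integrable by Lemma~\ref{lem:flat}, and so $\Green(\delta^\beta)\equiv+\infty$.

\item When $n=2s$, Green kernels typically have a logarithmic pole, which \eqref{K2} does not allow. The proof still applies if $k$ is replaced by $\ln\big(1+p^\gamma r^{-2\gamma}\big)$. This function satisfies \eqref{eq:scaling} and \eqref{eq:stable}. It is at most $p^\gamma r^{-2\gamma}$, and is comparable to it when $p\le r^2$. The only change is that, near the pole, the integrable function $r^{2s-n}$ is replaced by the integrable function $1+|\ln r|$.

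\item We used the regularity of $\Omega$ only in Lemma~\ref{lem:flat}. For a given operator, the validity of \eqref{K2} is a separate question and usually requires more than a Lipschitz boundary. See \cite{KW} for nonlocal operators in divergence form in $C^{1,\alpha}$ domains.

\item Lemmas~3.2 and~3.3 of \cite{AGV} also track how $\Green(\delta^\beta\chi_{\{\delta<\eta\}})$ depends on $\eta$. That information is used there to study boundary averages. It is not needed for Theorem~\ref{thm:main}, and we have not reproved it. Nor do we treat the non-power data of \cite{AMZ,BVW,Bio,BW}.
\end{enumerate}

\end{document}
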